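\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\matr}[1]{\boldsymbol{#1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trp}{\top}
\newcommand{\AEl}{\matr{A}_{\mathcal{E}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Optimal Electrical Oblivious Routing on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the theorem of Florescu, Kyng, Probst Gutenberg and Sachdeva that electrical routing on an $m$-edge $\Phi$-expander has competitive ratio at most $3\ln(2m)/\Phi$ in $\ell_1$, in $\ell_\infty$, and in every $\ell_p$-norm between them.

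We give a short, self-contained proof of this bound and of its weighted $\ell_\infty$ version. It suffices to bound the range of the voltages of a demand that can be routed with congestion one. We do so with a single chain of three inequalities, obtained by testing Kirchhoff's law against the exponential of the voltages. Changing one parameter in the proof improves the leading constant from $3$ to $1+o(1)$.
\end{abstract}

\section{Introduction}

We consider the problem of routing several demands at once through a connected, undirected multigraph $G=(V,E)$, so that the vector of edge loads has small $\ell_p$-norm. An \emph{oblivious routing} handles each demand separately, by a linear map that is fixed beforehand. Its \emph{competitive ratio} $\rho_p$ is the largest factor by which this can be worse than the best joint routing. For $p=\infty$, R\"acke \cite{R08} showed that every graph has an oblivious routing with logarithmic competitive ratio.

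\paragraph*{Electrical Routing on Expanders}
The \emph{electrical routing} $\AEl$ sends each demand along its flow of least energy. Kelner and Maymounkov \cite{KM11} and Lawler and Narayanan \cite{LN09} showed that it is $O(\Phi^{-2}\log m)$-competitive on a $\Phi$-expander with $m$ edges, and this bound became an ingredient of the approximate maximum flow algorithm of \cite{KLOS14}. Florescu, Kyng, Probst Gutenberg and Sachdeva \cite{FKPS24} improved it to $O(\Phi^{-1}\log m)$ and gave a matching lower bound for $p\in\{1,\infty\}$. Theirs is the only proof of the improved bound that we know of.

\paragraph*{Electrical Routing in General Graphs}
For $p=2$, no expansion is needed. The localization theorem of Schild, Rao and Srivastava \cite{SRS18} gives $\rho_2(\AEl)=O(\log^2 |V|)$, and Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS26} recently sharpened this to $2\ln |V|$. Goranci, Henzinger, R\"acke and Sricharan \cite{GHRS26} deduced that, for each $p$, some choice of resistances makes electrical routing $O(\log |V|)$-competitive. Our subject is the ratio for the given resistances, and we use none of these results.

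\subsection{Main Contributions}

We give a simpler proof of the main theorem of \cite{FKPS24}, together with its extension to all $p$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FKPS24}}]\label{thm:main}
Let $G$ be an unweighted $\Phi$-expander multigraph with $m$ edges. For every $p\in[1,\infty]$, and in particular for $p=1$ and $p=\infty$,
\[
\rho_p(\AEl)\le 3\cdot\frac{\ln(2m)}{\Phi}.
\]
\end{theorem}

As in that paper, the $\ell_\infty$ bound also holds with weights.

\begin{theorem}[{\cite[Theorem 3.1]{FKPS24}}]\label{thm:weighted}
Let $G=(V,E,w)$ be a $\Phi$-expander multigraph whose weights are all at least $1$. Then
\[
\rho_\infty(\AEl)\le 3\cdot\frac{\ln\vol(V)}{\Phi}.
\]
\end{theorem}

Both theorems follow in a few lines from Lemma~\ref{lem:range}, which says that the voltages of a demand routable with congestion one lie in an interval of length $3\ln(\vol(V))/\Phi$. Our contribution is the proof of that lemma. It uses no outside result, and it also improves the constant (Remark~\ref{rem:constant}). The lower bounds of \cite{FKPS24} are a separate matter, and we do not revisit them.

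\paragraph*{Sources of the Ideas}
Reducing the competitive ratio to a matrix norm is standard \cite{KM11,LN09,KLOS14,FKPS24}. Bounding the solution of an equation $\Delta v=\operatorname{div} f$ by testing it against a monotone function of $v$ is a classical technique for elliptic equations, going back to Moser \cite{M60} and Stampacchia \cite{S65}. Deriving exponential tails for Lipschitz functions from expansion is classical in the study of concentration of measure \cite{GM83,BL97}. We combine these two techniques on a graph.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inf} proves the voltage bound and Theorem~\ref{thm:weighted}, and Section~\ref{sec:p} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{General Definitions}
Absolute values of vectors and matrices, and inequalities between them, are entrywise. We write $\matr{1}$ for the all-ones vector.

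\paragraph*{Graphs}
Throughout, $G=(V,E,w)$ is a connected multigraph with $m\ge1$ edges, no self-loops, and weights $w(e)\ge1$. It is \emph{unweighted} if all weights equal $1$. Let $d(a)$ be the weighted degree of a vertex $a$, and let $\vol(S)=\sum_{a\in S}d(a)$. Thus $d(a)\ge1$ and $\vol(V)\ge2$, and $\vol(V)=2m$ in the unweighted case.

Orient the edges arbitrarily. The incidence matrix $\matr{B}\in\R^{V\times E}$ is given by $(\matr{B}^\trp\matr{x})(e)=\matr{x}(b)-\matr{x}(a)$ for $e=(a,b)$. We abbreviate
\[
\Delta_{\matr{x}}(e)=\abs{\matr{x}(b)-\matr{x}(a)}.
\]
The Laplacian is $\matr{L}=\matr{B}\matr{W}\matr{B}^\trp$, where $\matr{W}=\operatorname{diag}(w)$, and $\matr{L}^+$ is its pseudo-inverse.

\paragraph*{Expanders}
Let $\abs{\partial S}$ be the total weight of the edges between $S$ and $V\setminus S$. For $\Phi>0$, the graph is a \emph{$\Phi$-expander} if $\abs{\partial S}\ge\Phi\,\vol(S)$ whenever $\vol(S)\le\vol(V)/2$.

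\paragraph*{Flows and Congestion}
A \emph{demand} is a vector $\matr{\chi}\in\R^V$ orthogonal to $\matr{1}$. A flow $\matr{f}\in\R^E$ \emph{routes} the demand $\matr{B}\matr{f}$. The \emph{congestion vector} of flows $\matr{f}_1,\dots,\matr{f}_k$ is $\matr{W}^{-1}\sum_i\abs{\matr{f}_i}$.

\paragraph*{Electrical Routing}
The \emph{voltages} of a demand $\matr{\chi}$ are $\matr{v}=\matr{L}^+\matr{\chi}$. Since $G$ is connected, they satisfy Kirchhoff's law $\matr{L}\matr{v}=\matr{\chi}$. The electrical routing is $\AEl=\matr{W}\matr{B}^\trp\matr{L}^+$. Its competitive ratio $\rho_p(\AEl)$ is the least $\rho$ such that
\[
\norm[\Big]{\matr{W}^{-1}\sum_i\abs{\AEl\matr{\chi}_i}}_p\le\rho\cdot\norm[\Big]{\matr{W}^{-1}\sum_i\abs{\matr{f}_i}}_p
\]
for all demands $\matr{\chi}_1,\dots,\matr{\chi}_k$ and all flows $\matr{f}_1,\dots,\matr{f}_k$ that route them. Finally, let $\Pi=\matr{B}^\trp\matr{L}^+\matr{B}$, which is a symmetric $E\times E$ matrix.

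\section{Bounding the Competitive Ratio for $\ell_\infty$}\label{sec:inf}

In this section, we bound the range of the voltages and derive Theorem~\ref{thm:weighted}. The next two paragraphs are motivation only.

\paragraph*{Intuition for our Proof}
Suppose that a demand can be routed with congestion one, and let $S$ be the set of vertices whose voltage exceeds some threshold. The electrical current crosses the boundary of $S$ in one direction only, and its total is the net demand of $S$, which is at most $\abs{\partial S}$. So \emph{the average voltage drop across every threshold cut is at most one}. At least half of the cut, by weight, then has drop at most $2$. While $\vol(S)\le\vol(V)/2$, lowering the threshold by $2$ therefore multiplies the volume by at least $1+\Phi/2$. As in the usual bound on the diameter of an expander, all voltages are within $O(\Phi^{-1}\log\vol(V))$ of their median. An exponential test function treats all thresholds at once and gives the stated constant.

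\paragraph*{Contrast with the Earlier Proofs}
The proofs in \cite{KM11,FKPS24} first transpose the problem. They send one unit of current between the ends of an edge, and must then bound the \emph{sum} of the voltage drops over all edges. The ball growing sketched above follows \cite{KM11}, where it is applied to those voltages and loses a factor $1/\Phi$. To avoid the loss, \cite{FKPS24} introduce a fractional volume, differentiate it in the threshold, and integrate a differential inequality obtained from Cauchy--Schwarz. We do not transpose, so we only have to bound a \emph{single} voltage drop. The fractional volume and the differential inequality disappear, and all that remains of the Cauchy--Schwarz step is the inequality $x(2-x)\le1$.

\begin{lemma}[Range of the voltages]\label{lem:range}
Let $G$ be a $\Phi$-expander. Suppose that $\matr{L}\matr{v}=\matr{B}\matr{f}$, where $\abs{\matr{f}(e)}\le w(e)$ for every edge $e$. Then
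\[
\max_a\matr{v}(a)-\min_a\matr{v}(a)\le K:=3\cdot\frac{\ln\vol(V)}{\Phi}.
\]
\end{lemma}

\begin{proof}
Subtract a degree-weighted median from $\matr{v}$, so that $\{\matr{v}>0\}$ and $\{\matr{v}<0\}$ each have volume at most $\vol(V)/2$. It suffices to prove $\max_a\matr{v}(a)\le K/2$, since the same argument applies to $(-\matr{v},-\matr{f})$. Put
\[
\lambda=2\Phi/3,\qquad \matr{h}(a)=\exp\bigl(\lambda\max\{\matr{v}(a),0\}\bigr)\ge1 .
\]
We claim that
\begin{equation}\label{eq:chain}
\Phi\sum_{a}d(a)\bigl(\matr{h}(a)-1\bigr)
\overset{\text{(i)}}{\le}\sum_{e}w(e)\Delta_{\matr{h}}(e)
\overset{\text{(ii)}}{\le}\sum_{e}w(e)\bigl(2-\Delta_{\matr{v}}(e)\bigr)\Delta_{\matr{h}}(e)
\overset{\text{(iii)}}{\le}\frac{\lambda}{2}\sum_{a}d(a)\matr{h}(a).
\end{equation}

\smallskip\noindent
(i) \emph{Expansion.} For $t\ge1$, the set $\{\matr{h}>t\}$ lies in $\{\matr{v}>0\}$, so $\Phi\,\vol(\{\matr{h}>t\})\le\abs{\partial\{\matr{h}>t\}}$. Integrating over $t\ge1$ gives (i).

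\smallskip\noindent
(ii) \emph{Kirchhoff's law.} As $\matr{h}$ is a nondecreasing function of $\matr{v}$, the two never change in opposite directions along an edge. Hence
\[
\sum_e w(e)\Delta_{\matr{v}}(e)\Delta_{\matr{h}}(e)=\matr{h}^\trp\matr{L}\matr{v}=\matr{h}^\trp\matr{B}\matr{f}\le\sum_e w(e)\Delta_{\matr{h}}(e),
\]
which rearranges to (ii).

\smallskip\noindent
(iii) \emph{Convexity.} The trapezoid rule overestimates the integral of $\exp$, so $\abs{e^\beta-e^\alpha}\le\abs{\beta-\alpha}\,(e^\alpha+e^\beta)/2$. For an edge $e=(a,b)$, this gives $\Delta_{\matr{h}}(e)\le\Delta_{\matr{v}}(e)\cdot\frac\lambda2(\matr{h}(a)+\matr{h}(b))$. Using $x(2-x)\le1$, we get
\[
\bigl(2-\Delta_{\matr{v}}(e)\bigr)\Delta_{\matr{h}}(e)\le\frac\lambda2\bigl(\matr{h}(a)+\matr{h}(b)\bigr),
\]
where the case $\Delta_{\matr{v}}(e)\ge2$ is trivial. Summing with weights $w(e)$ gives (iii).

\smallskip
Since $\lambda/2=\Phi/3$, the chain \eqref{eq:chain} rearranges to $\sum_a d(a)(\matr{h}(a)-1)\le\vol(V)/2$. The terms are nonnegative and $d(a)\ge1$, so every vertex has $\matr{h}(a)\le1+\vol(V)/2\le\vol(V)$. Thus $\matr{v}(a)\le\ln(\vol(V))/\lambda=K/2$.
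\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:weighted}}
Fix an edge $e$. Let $\matr{f}(e')=w(e')\operatorname{sign}\Pi(e,e')$ and $\matr{v}=\matr{L}^+\matr{B}\matr{f}$. By Lemma~\ref{lem:range},
\begin{equation}\label{eq:rows}
\sum_{e'}\abs{\Pi(e,e')}\,w(e')=(\Pi\matr{f})(e)=(\matr{B}^\trp\matr{v})(e)\le K .
\end{equation}
So every row of the nonnegative matrix $\matr{M}=\abs{\Pi}\matr{W}$ sums to at most $K$.

Now let flows $\matr{f}_i$ route demands $\matr{\chi}_i$, with congestion vector $\matr{c}$. The congestion vector of the electrical routing is
\begin{equation}\label{eq:load}
\matr{W}^{-1}\sum_i\abs{\AEl\matr{\chi}_i}=\sum_i\abs{\Pi\matr{f}_i}\le\abs{\Pi}\sum_i\abs{\matr{f}_i}=\matr{M}\matr{c},
\end{equation}
and $\norm{\matr{M}\matr{c}}_\infty\le K\norm{\matr{c}}_\infty$ by \eqref{eq:rows}. \qed

\section{Bounding the Competitive Ratio for $\ell_p$ (for any $p$)}\label{sec:p}

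In an unweighted graph, symmetry carries the bound over to the other norms. The argument is Schur's test, which we write out.

\paragraph*{Proof of Theorem~\ref{thm:main}}
Here $K=3\ln(2m)/\Phi$, and the case $p=\infty$ is Theorem~\ref{thm:weighted}. The matrix $\matr{M}=\abs{\Pi}$ is symmetric, so by \eqref{eq:rows} both its rows and its columns sum to at most $K$. For $1\le p<\infty$ and $\matr{c}\ge0$, H\"older's inequality in each row gives
\[
\norm{\matr{M}\matr{c}}_p^p\le\sum_e K^{p-1}\sum_{e'}\matr{M}(e,e')\,\matr{c}(e')^p\le K^p\norm{\matr{c}}_p^p .
\]
By \eqref{eq:load}, $\rho_p(\AEl)\le K$. \qed

\begin{remark}[A better constant]\label{rem:constant}
The chain \eqref{eq:chain} holds for every $\lambda>0$. Taking $\lambda=2(1-\varepsilon)\Phi$ with $0<\varepsilon<1$ gives $\sum_a d(a)\matr{h}(a)\le\vol(V)/\varepsilon$. Hence Lemma~\ref{lem:range} and both theorems also hold with the bound
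\[
K=\frac{\ln(\vol(V)/\varepsilon)}{(1-\varepsilon)\,\Phi}.
\]
For $\varepsilon=1/\ln\vol(V)$, this is $(1+o(1))\ln(\vol(V))/\Phi$ as $\vol(V)\to\infty$.
\end{remark}

\end{document}
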